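\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\izfr}{\mathbf{IZF}_{\!R}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\MP}{\mathbf{MP}}
\newcommand{\CB}{\mathbf{CB}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\pow}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.} }{\ \rule{2.5mm}{2.5mm}\vspace{.15in}}

\title{Unbounded search in intuitionistic set theory with Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper settles the status of Markov's rule and Markov's principle in $\izfr$, the intuitionistic Zermelo--Fraenkel set theory that has Replacement instead of Collection. The theory is shown to be closed under Markov's rule, for all decidable formulas with arbitrary set parameters. Markov's principle is shown to be conservative over it for $\Pi^0_2$ sentences, even with function parameters. Adding the principle therefore changes neither the consistency strength nor the provably recursive functions, and it adds no provably well-founded primitive recursive relations. These results follow from one theorem: $\izfr$ proves that forcing preserves Replacement whenever the covers are generated by a single sequence of tests. The usual proof of preservation needs Collection. Ours constructs canonical names from the finite histories of an unbounded search. The method also interprets $\zf$ in $\izfr$ under a weak assumption about truth values. Whether $\izfr$ alone is equiconsistent with $\zf$ is not decided here.
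\end{abstract}

\section{Introduction}\label{intr}

Intuitionistic Zermelo--Fraenkel set theory comes in two versions. The theory $\izf$ has the {\em Collection} scheme
\begin{equation}\label{coll}
\forall x\in a\,\exists y\,\varphi(x,y)\ \rightarrow\ \exists b\,\forall x\in a\,\exists y\in b\,\varphi(x,y).
\end{equation}
Myhill's \cite{Myh} theory $\izfr$ has only {\em Replacement}, which is (\ref{coll}) with $\exists!y$ in the antecedent. With classical logic, both become $\zf$. Without it they differ: $\izfr$ has the existence property, while Friedman and \v{S}\v{c}edrov \cite{FS} showed that $\izf$ does not.

The existence property speaks for $\izfr$ as a constructive theory, but it comes at a price. The basic tools for studying $\izf$ are Friedman's negative interpretation \cite{Fr73}, his translation for extracting witnesses \cite{Fr78}, and Grayson's Heyting-valued models \cite{Gra}. All three use Collection, and they use it even if we only want Replacement to hold in the resulting model. The best known question left open for this reason is whether $\izfr$ is equiconsistent with $\zf$ (see \cite{FS}). We are concerned with another one: what can $\izfr$ prove about unbounded search?

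Unbounded search has two standard formulations. The first is {\bf Markov's rule}
\begin{equation}\label{mr}
\frac{\forall n\in\omega\,\bigl(\varphi(n)\vee\neg\varphi(n)\bigr)\hspace{30pt}\neg\neg\exists n\in\omega\,\varphi(n)}{\exists n\in\omega\,\varphi(n)},
\end{equation}
where $\varphi$ may have further free variables. A theory closed under this rule can turn a proof that a search does not run forever into a proof that it halts. The second formulation, {\bf Markov's principle} ($\MP$), is the scheme
\begin{equation}\label{mp}
\forall n\in\omega\,\bigl(\varphi(n)\vee\neg\varphi(n)\bigr)\wedge\neg\neg\exists n\in\omega\,\varphi(n)\ \rightarrow\ \exists n\in\omega\,\varphi(n),
\end{equation}
which permits the same step under arbitrary hypotheses.

Closure of $\izf$ under Markov's rule for primitive recursive $\varphi$ goes back to \cite{Fr78}. That paper also shows that $\zf$, and hence $\izf+\MP$, is $\Pi^0_2$-conservative over $\izf$. Coquand and Hofmann \cite{CH} found a forcing method for eliminating Markov's principle, which has since been applied to admissible set theory \cite{Avi} and to intuitionistic analysis \cite{Mos}. To our knowledge, neither closure under (\ref{mr}) nor conservativity of (\ref{mp}) has been established for $\izfr$. We prove both (Theorems \ref{trule} and \ref{tmp}).

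The obstacle is easy to describe. Friedman's translation fixes a proposition $Q$ and replaces each atomic statement $A$ by $A\vee Q$. If $Q$ holds, all sets become equal. So a witness that is unique in the sense of the translation may have a proper class of representatives. We cannot decide whether $Q$ holds, and we cannot pass to the representatives of least rank, since the least ordinal principle is classical. Replacement is thus left with nothing unique to apply to.

Our way around this resembles an idea in Japaridze's \cite{Jap} work on arithmetic based on computability logic. His rules of Finite Search and Infinite Search are counterparts of (\ref{mr}) and (\ref{mp}). In his completeness proof for the second rule, a machine is accessed only through its finite computation histories. Whenever an event is needed, one searches for a history in which it has occurred, and no bound on the waiting time is ever required.

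Our treatment of a set is loosely analogous. We access it only through the finite histories of a descent from the set to a member, then to a member of that member, and so on. The descent may use everything that is a member in the sense of the model, so it does not depend on the representative with which we began. Such a descent need not be well-founded. We therefore let it take its $k$th step only after the $k$th test of the search has been passed. Any particular test is then passed in every sufficiently long history, and this restores well-foundedness (Lemmas \ref{lclosed} and \ref{lterm}). Collapsing the descent yields a canonical representative. The bound that Collection used to supply is no longer needed.

This argument works for a whole class of forcing notions, which we call {\em search frames} (Theorem \ref{tmain}). The particular frames used in the applications are variants of known constructions, and are credited where they appear. What is new is that they can be used without Collection. The last section shows how close the method comes to the equiconsistency problem.

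\section{Technical preliminaries}\label{prel}

The axioms of $\izfr$, over intuitionistic predicate logic with equality, are Extensionality, Pairing, Union, Infinity, Powerset, and the schemes of Separation, $\in$-Induction and Replacement for all formulas. Apart from statements about provability, {\em all of our reasoning takes place in $\izfr$}. We identify a proposition $Q$ with its truth value $\{0:Q\}$, which is a set by Separation.

Let $\prec$ be a relation on a set $X$. The {\bf accessible} elements form the least $Y\subseteq X$ that contains $x$ whenever it contains all $y\prec x$. Thus $x$ is accessible iff every $y\prec x$ is. If all elements are accessible, $\prec$ is {\bf well-founded}. In that case Separation gives induction along $\prec$ for all formulas. Replacement gives definition by recursion along $\prec$, because the approximating functions are unique. For the same reason we have $\in$-recursion and transitive closures.

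\begin{lemma}\label{lchain}
If, for some $m\in\omega$, every chain $x=x_0\succ x_1\succ\cdots\succ x_m$ ends in an accessible element, then $x$ is accessible.
\end{lemma}

\begin{proof}
Use induction on $m$. The case $m=0$ is trivial. In the case $m+1$, the induction hypothesis applies to every $y\prec x$.
\end{proof}

A {\bf search frame} is a set $P$ with a preorder $\leq$ and a sequence $D_0\supseteq D_1\supseteq\cdots$ of arbitrary subsets of $P$. We read $s\geq p$ as ``$s$ extends $p$'', and $s\in D_k$ as ``$s$ passes the $k$th test''. Neither relation is assumed decidable. An {\bf upset} is a subset of $P$ that contains all extensions of its elements. An upset $U$ is {\bf closed} iff, for all $p\in P$ and $k\in\omega$,
\begin{equation}\label{closed}
\forall s\geq p\,(s\in D_k\rightarrow s\in U)\ \rightarrow\ p\in U.
\end{equation}
Any intersection of closed upsets is closed. So every upset $U$ is included in a least closed upset, denoted $jU$.

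For upsets $U,V$, put $U\Rightarrow V=\{p:\forall r\geq p\,(r\in U\rightarrow r\in V)\}$. If $V$ is closed, so is $U\Rightarrow V$. Indeed, suppose all $s\geq p$ in $D_k$ belong to $U\Rightarrow V$, and let $r\geq p$ be in $U$. Then all $s\geq r$ in $D_k$ belong to $V$, and hence so does $r$.

\begin{lemma}\label{llocal}
Let $U$ be an upset, $V$ a closed upset, and $p\in jU$. If every $s\geq p$ in $U$ belongs to $V$, then $p\in V$.
\end{lemma}

\begin{proof}
The closed upset $\{s:s\geq p\}\Rightarrow V$ includes $U$, and therefore contains $p$.
\end{proof}

We refer to a use of this lemma as {\bf arguing locally}.

Every set will serve as a name. Write $u\in_p x$ iff $(s,u)\in x$ for some $s\leq p$, and let $\dom(x)=\{u:\exists s\in P\,(s,u)\in x\}$. Members of $\dom(x)$ lie in the transitive closure of $x$, so we can use induction and recursion along $\dom$. Forcing is defined as follows, with the first two clauses forming a simultaneous recursion:
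\[
\begin{array}{lcl}
p\Vdash u\in x & \mbox{iff} & p\in j\{s:\exists v\,(v\in_s x\wedge s\Vdash u=v)\};\\[2pt]
p\Vdash x=y & \mbox{iff} & \forall s\geq p\,\forall u\,\bigl((u\in_s x\rightarrow s\Vdash u\in y)\wedge(u\in_s y\rightarrow s\Vdash u\in x)\bigr);\\[2pt]
p\Vdash\bot & \mbox{iff} & p\in j\emptyset;\\[2pt]
p\Vdash\varphi\wedge\psi & \mbox{iff} & p\Vdash\varphi\mbox{ and }p\Vdash\psi;\\[2pt]
p\Vdash\varphi\vee\psi & \mbox{iff} & p\in j\{s:s\Vdash\varphi\mbox{ or }s\Vdash\psi\};\\[2pt]
p\Vdash\varphi\rightarrow\psi & \mbox{iff} & \forall s\geq p\,(s\Vdash\varphi\rightarrow s\Vdash\psi);\\[2pt]
p\Vdash\forall x\,\varphi(x) & \mbox{iff} & \forall x\ p\Vdash\varphi(x);\\[2pt]
p\Vdash\exists x\,\varphi(x) & \mbox{iff} & p\in j\{s:\exists x\ s\Vdash\varphi(x)\}.
\end{array}
\]
Up to notation, this is the Heyting-valued model \cite{Gra} over the algebra of closed upsets. All the displayed sets exist by Separation. The usual inductions, which make no use of Collection, show that each set $\{p:p\Vdash\varphi\}$ is a closed upset, that intuitionistic logic with equality is sound, and that
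\[
\begin{array}{lcl}
p\Vdash\forall u\in x\,\varphi(u) & \mbox{iff} & \forall s\geq p\,\forall u\,\bigl(u\in_s x\rightarrow s\Vdash\varphi(u)\bigr);\\[2pt]
p\Vdash\exists u\in x\,\varphi(u) & \mbox{iff} & p\in j\{s:\exists u\,(u\in_s x\wedge s\Vdash\varphi(u))\}.
\end{array}
\]
A statement is {\bf forced} iff every $p\in P$ forces it.

The {\bf standard name} of $x$ is $\check{x}=\{(p,\check{u}):p\in P,\ u\in x\}$. The above clauses show that $\check{0}$ is forced to be empty, and that the standard name of $n+1$ is forced to be $\check{n}\cup\{\check{n}\}$. Hence, by induction on $n$, $\check{\omega}$ is forced to be the least inductive set. Standard names respect ordered pairs, so for $f\in\omega^\omega$ the name $\check{f}$ is forced to be a function on $\omega$ with the same values as $f$. Consequently every correct finite computation from $f$ is forced to be correct. In particular, if $\theta$ is primitive recursive and $\theta(f,n)$ is true (resp.\ false), then $\theta(\check{f},\check{n})$ (resp.\ its negation) is forced.

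Call a set $S$ {\bf hereditary} iff $\dom(u)\subseteq S$ for every $u\in S$. Every transitive set is hereditary. For any $w$ and $S$, put
\[w|S=\{(s,u)\in P\times S:s\Vdash u\in w\}.\]

\begin{lemma}\label{lrestrict}
Assume $\dom(z)\subseteq S$.

(a) If $p\Vdash w\subseteq z$, then $p\Vdash w=w|S$.

(b) If $S$ is hereditary and $p\Vdash w\in z$, then $p\Vdash w=w|S$.
\end{lemma}

\begin{proof}
{\em Clause (a)}: The inclusion $w|S\subseteq w$ is forced by definition. Conversely, let $s\geq p$ and $v\in_s w$. Then $s\Vdash v\in z$. Arguing locally, take $t\geq s$ and $u\in\dom(z)$ with $t\Vdash v=u$. Then $(t,u)\in w|S$, so $t\Vdash v\in w|S$.

{\em Clause (b)}: Arguing locally, take $s\geq p$ and $v\in\dom(z)$ with $s\Vdash w=v$. Since $\dom(v)\subseteq S$, clause (a) gives $s\Vdash w=w|S$.
\end{proof}

\section{Search frames, a semantics that preserves Replacement}\label{smain}

\begin{theorem}\label{tmain}
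If $\izfr$ proves a sentence $\varphi$, then $\izfr$ proves that $\varphi$ is forced in every search frame.
\end{theorem}

We fix a search frame for the rest of this section.

\subsection{Histories and their termination}

Let $S$ be hereditary, and let $S^+=S\cup\pow(P\times S)$. Every $z\in S^+$ has $\dom(z)\subseteq S$. A {\bf configuration} over $S$ is a triple $(k,r,z)\in\omega\times P\times S^+$. Its {\bf successors} are the configurations $(k+1,s,w)$ over $S$ such that
\begin{equation}\label{succ}
s\geq r,\qquad s\in D_k,\qquad s\Vdash w\in z.
\end{equation}
A {\bf history} is a finite sequence of configurations in which each term after the first is a successor of the preceding one. A configuration {\bf terminates} iff it is accessible for the relation ``is a successor of''. Let
\[T(k,z)=\{r\in P:(k,r,z)\mbox{ terminates}\}.\]

The name $w$ in (\ref{succ}) need not belong to $\dom(z)$, so termination is not immediate. The following lemma is the main step of the paper.

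\begin{lemma}\label{lclosed}
For all $k\in\omega$ and $z\in S^+$, the set $T(k,z)$ is a closed upset.
\end{lemma}

\begin{proof}
If $r'\geq r$, every successor of $(k,r',z)$ is a successor of $(k,r,z)$. So $T(k,z)$ is an upset.

To verify (\ref{closed}), assume $r$ and $m$ are such that every $s\geq r$ in $D_m$ belongs to $T(k,z)$. Consider any history
\[(k,r_0,z_0),\ (k+1,r_1,z_1),\ \ldots,\ (k+m+1,r_{m+1},z_{m+1})\]
with $r_0=r$ and $z_0=z$. By Lemma \ref{lchain}, it suffices to show that its last configuration terminates.

Put $s=r_{m+1}$. We have $s\geq r$ and $s\in D_{k+m}\subseteq D_m$. So $(k,s,z_0)$ terminates by our assumption. Now replay the history with $s$ in every position:
\[(k,s,z_0),\ (k+1,s,z_1),\ \ldots,\ (k+m+1,s,z_{m+1}).\]
This is again a history. Indeed, for $i\leq m$ we have $s\in D_{k+m}\subseteq D_{k+i}$, and we have $s\Vdash z_{i+1}\in z_i$ because $s\geq r_{i+1}$. Its first configuration terminates, and hence so does its last. The two histories have the same last configuration.
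\end{proof}

\begin{lemma}\label{lterm}
Every configuration over $S$ terminates.
\end{lemma}

\begin{proof}
We show, by induction on $z\in S^+$ along $\dom$, that $(k,r,z)$ terminates for all $k$ and $r$. Let $(k+1,s,w)$ be a successor of $(k,r,z)$. We need $s\in T(k+1,w)$.

This set is closed by Lemma \ref{lclosed}, and $s\Vdash w\in z$. So, arguing locally, it suffices to show $t\in T(k+1,w)$ whenever $t\geq s$ and $t\Vdash w=v$ for some $v\in\dom(z)$. For such $t$ and $v$, the configurations $(k+1,t,w)$ and $(k+1,t,v)$ have the same successors. The second terminates by the induction hypothesis, and therefore so does the first.
\end{proof}

\subsection{Canonical names}

Lemma \ref{lterm} allows us to define, by recursion on the configurations over $S$,
\[N_S(k,r,z)=\bigl\{\bigl(s,N_S(k+1,s,w)\bigr):(k+1,s,w)\mbox{ is a successor of }(k,r,z)\bigr\}.\]

\begin{lemma}\label{lcanon}
Assume $S,S'$ are hereditary, $z\in S^+$ and $z'\in(S')^+$.

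(a) $r\Vdash N_S(k,r,z)=z$.

(b) If $r\Vdash z=z'$, then $N_S(k,r,z)$ and $N_{S'}(k,r,z')$ are the same set.
\end{lemma}

\begin{proof}
Both clauses are proved by induction on the configuration $(k,r,z)$, the second for all $z'$ at once.

{\em Clause (a)}: Write $y=N_S(k,r,z)$ and let $t\geq r$.

Suppose $u\in_t y$. Then $u=N_S(k+1,s,w)$ for a successor $(k+1,s,w)$ with $s\leq t$. We have $s\Vdash w\in z$ and, by the induction hypothesis, $s\Vdash u=w$. So $t\Vdash u\in z$.

Suppose $w\in_t z$. Then $w\in S$, and for each $s\geq t$ in $D_k$ the triple $(k+1,s,w)$ is a successor of $(k,r,z)$. Thus $N_S(k+1,s,w)\in_s y$, and the induction hypothesis gives $s\Vdash w\in y$. By (\ref{closed}), $t\Vdash w\in y$.

{\em Clause (b)}: Let $(k+1,s,w)$ be a successor of $(k,r,z)$ over $S$. Then $s\Vdash w\in z'$. Put $w'=w|S'$, which belongs to $(S')^+$. By Lemma \ref{lrestrict}(b), $s\Vdash w=w'$. So $(k+1,s,w')$ is a successor of $(k,r,z')$ over $S'$, and the induction hypothesis gives
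\begin{equation}\label{same}
N_S(k+1,s,w)=N_{S'}(k+1,s,w').
\end{equation}
This proves one inclusion. For the other, start with a successor $(k+1,s,w')$ of $(k,r,z')$ over $S'$, and put $w=w'|S$. As before, $s\Vdash w=w'$, and $(k+1,s,w)$ is a successor of $(k,r,z)$ over $S$. The induction hypothesis for this successor again gives (\ref{same}).
\end{proof}

For $r\in P$ and any set $z$, let $N(r,z)=N_S(0,r,z)$, where $S$ is the transitive closure of $\{z\}$. This is a definable operation, and Lemma \ref{lcanon} yields
\begin{equation}\label{canon}
r\Vdash N(r,z)=z,\qquad\mbox{and}\qquad N(r,z)=N(r,z')\ \mbox{ whenever }\ r\Vdash z=z'.
\end{equation}

\subsection{Proof of Theorem \ref{tmain}}

Since logic is sound, it remains to check the axioms. Extensionality is built into the clause for equality. Infinity is witnessed by $\check{\omega}$. The scheme of $\in$-Induction follows by induction along $\dom$, using the clause for bounded universal quantifiers. Separation for $x$ and $\varphi$ is witnessed by
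\[\{(s,u)\in P\times\dom(x):s\Vdash u\in x\wedge\varphi(u)\}.\]
Given Separation, it suffices to find supersets for Pairing, Union and Powerset. These are, respectively,
\[P\times\{x,y\},\qquad P\times\bigcup_{u\in\dom(x)}\dom(u),\qquad P\times\pow\bigl(P\times\dom(x)\bigr),\]
where the last one works by Lemma \ref{lrestrict}(a).

For Replacement, assume $p\Vdash\forall x\in a\,\exists!y\,\varphi(x,y)$. By Separation, form
\[E=\{(r,x)\in P\times\dom(a):r\geq p,\ x\in_r a,\ \exists y\ r\Vdash\varphi(x,y)\}.\]
Let $(r,x)\in E$. If $r$ forces both $\varphi(x,y)$ and $\varphi(x,y')$, then $r\Vdash y=y'$, and so $N(r,y)=N(r,y')$ by (\ref{canon}). Hence there is {\em exactly one} set $c$ such that
\[\exists y\,\bigl(r\Vdash\varphi(x,y)\ \mbox{ and }\ c=(r,N(r,y))\bigr).\]
By Replacement, these sets $c$, for $(r,x)\in E$, form a set $b$.

We claim that $p\Vdash\forall x\in a\,\exists y\in b\,\varphi(x,y)$. Let $s\geq p$ and $x\in_s a$, so that $s\Vdash\exists y\,\varphi(x,y)$. Arguing locally, take $r\geq s$ and $y$ with $r\Vdash\varphi(x,y)$. Then $(r,x)\in E$, so $N(r,y)\in_r b$. By (\ref{canon}), $r\Vdash\varphi(x,N(r,y))$. Thus $r\Vdash\exists y\in b\,\varphi(x,y)$, which completes the proof.

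\section{Markov's rule}\label{srule}

\begin{theorem}\label{trule}
$\izfr$ is closed under Markov's rule. That is, for any formula $\varphi(n,z)$, if $\izfr$ proves
\[\forall z\,\forall n\in\omega\,\bigl(\varphi(n,z)\vee\neg\varphi(n,z)\bigr)\qquad\mbox{and}\qquad\forall z\,\neg\neg\exists n\in\omega\,\varphi(n,z),\]
then it proves $\forall z\,\exists n\in\omega\,\varphi(n,z)$.

The same holds with $z$ restricted throughout to $\omega$ or to $\omega^\omega$.
\end{theorem}

One parameter suffices, by pairing. The proof places the actual universe and its Friedman translation \cite{Fr78} above a common root, in the manner of Smory\'{n}ski \cite{Smo}.\vspace{5pt}

\begin{proof}
Argue in $\izfr$. Fix $z$, and let $Q$ be the proposition $\exists n\in\omega\,\varphi(n,z)$. Let $P=\{0,1,2\}$, where $0$ is least and $1,2$ are incomparable. Put
\[D_k=\{0,1\}\cup\{2:\forall n\leq k\,\neg\varphi(n,z)\}.\]
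By the first premise, the statement $2\in D_k$ is decidable, and it fails for some $k$ iff $Q$ holds. Condition (\ref{closed}) is trivial for $p=0,1$. For $p=2$, taken over all $k$, it amounts to $Q\rightarrow 2\in U$. Hence
\begin{equation}\label{jrule}
jU=U\cup\{2:Q\}.
\end{equation}

Define $\val(x)=\{\val(u):u\in_1 x\}$ by recursion. Then $\val(\check{x})=x$, so every set is a value. The node $1$ is maximal, and $1\in jU$ iff $1\in U$. Induction, first on names and then on formulas, therefore gives
\begin{equation}\label{truth}
1\Vdash\psi(x_1,\ldots,x_m)\quad\mbox{iff}\quad\psi(\val(x_1),\ldots,\val(x_m)).
\end{equation}

By Theorem \ref{tmain}, both premises are forced, and we instantiate them with $\check{z}$. This is also legitimate in the restricted versions, since $\check{z}$ is forced to be a number, or a function on $\omega$, when $z$ is one.

Consider any $n$. By the first premise and (\ref{jrule}), either $0\Vdash\neg\varphi(\check{n},\check{z})$ or $0\Vdash\varphi(\check{n},\check{z})$. In the first case, $2\Vdash\neg\varphi(\check{n},\check{z})$. In the second case, $1\Vdash\varphi(\check{n},\check{z})$, so $Q$ holds by (\ref{truth}), and then $2$ forces everything. Thus $2\Vdash\neg\varphi(\check{n},\check{z})$ in both cases.

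It follows that $2\Vdash\neg\exists n\in\omega\,\varphi(n,\check{z})$. By the second premise, $2\Vdash\bot$. By (\ref{jrule}), this is $Q$.
\end{proof}

\section{Markov's principle}\label{smp}

\begin{theorem}\label{tmp}
There is a definable search frame in which, provably in $\izfr$, each theorem of $\izfr+\MP$ is forced.

Moreover, $\izfr+\MP$ is conservative over $\izfr$ for sentences
\[\forall f\in\omega^\omega\,\exists n\in\omega\,\theta(f,n)\]
with $\theta$ primitive recursive. In particular, the two theories are equiconsistent and have the same provably recursive functions.
\end{theorem}

The frame is a variant of that of Coquand and Hofmann \cite{CH}. Let $P$ be the set of all downward closed subsets of $\omega$, ordered by $a\leq b$ iff $b\subseteq a$, and let
\[D_k=\{a\in P:k\in a\}.\]
We think of $a$ as a search, and of $k\in a$ as saying that it is still running at step $k$. These sets need not be decidable. This is what lets us treat the full scheme (\ref{mp}) without countable choice.

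Call a proposition $Q$ {\bf $a$-stable} iff $(k\in a\rightarrow Q)\rightarrow Q$ for every $k$.

\begin{lemma}\label{lstable}
(a) Every proposition $a\Vdash\psi$ is $a$-stable.

(b) Let $U$ be an upset with $a\in jU$. If $Q$ is $a$-stable and $a\in U$ implies $Q$, then $Q$ holds.
\end{lemma}

\begin{proof}
For an upset $U$, the antecedent of (\ref{closed}) at $a$ is equivalent to $k\in a\rightarrow a\in U$. So $U$ is closed iff, for each $a$, the proposition $a\in U$ is $a$-stable. This gives clause (a).

For clause (b), consider the upset $V=\{c\in P:a\subseteq c\rightarrow Q\}$. It includes $U$, because $c\in U$ and $a\subseteq c$ imply $a\in U$. To see that it is closed, assume $k\in c\rightarrow c\in V$ and $a\subseteq c$. Then $k\in a\rightarrow Q$, so $Q$ holds by stability. Hence $a\in jU\subseteq V$, which gives $Q$.
\end{proof}

\subsection{Proof of the soundness part of Theorem \ref{tmp}}

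By Theorem \ref{tmain}, we only need to force (\ref{mp}). Suppressing parameters, assume
\[a\Vdash\forall n\in\omega\,\bigl(\varphi(n)\vee\neg\varphi(n)\bigr)\qquad\mbox{and}\qquad a\Vdash\neg\neg\exists n\in\omega\,\varphi(n).\]
Let $Q$ be the proposition $a\Vdash\exists n\in\omega\,\varphi(n)$, which we have to prove. It is $a$-stable. Define an extension of $a$ by
\[b=\{k\in a:\forall n\leq k\ \ a\Vdash\neg\varphi(\check{n})\}.\]
If $n\in b$, then $b\Vdash\neg\varphi(\check{n})$. By Lemma \ref{lstable}(a), $b\Vdash\neg\varphi(\check{n})$ therefore holds for every $n$. So $b\Vdash\neg\exists n\in\omega\,\varphi(n)$, and our second assumption gives $b\in j\emptyset$. By Lemma \ref{lstable}(b), it now suffices to show that $Q$ is $b$-stable.

Let $C_i$ be the proposition that, for each $n<i$, either $a\Vdash\varphi(\check{n})$ or $a\Vdash\neg\varphi(\check{n})$. We claim that, for all $i$,
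\begin{equation}\label{finite}
(C_i\rightarrow Q)\rightarrow Q.
\end{equation}
This is trivial for $i=0$. Assume it for $i$, and assume $C_{i+1}\rightarrow Q$. Under $C_i$, each of $a\Vdash\varphi(\check{\imath})$ and $a\Vdash\neg\varphi(\check{\imath})$ implies $Q$. Since $a$ forces $\varphi(\check{\imath})\vee\neg\varphi(\check{\imath})$, Lemma \ref{lstable}(b) gives $Q$. Thus $C_i\rightarrow Q$, and $Q$ follows by the induction hypothesis. This proves (\ref{finite}).

Now assume $k\in b\rightarrow Q$. In proving $Q$ we may assume $k\in a$, by $a$-stability, and $C_{k+1}$, by (\ref{finite}). A finite search then gives either some $n\leq k$ with $a\Vdash\varphi(\check{n})$, or else $k\in b$. Both alternatives imply $Q$. So $Q$ is $b$-stable, as required.

\subsection{Proof of the conservation part of Theorem \ref{tmp}}

Assume $\izfr+\MP$ proves $\forall f\in\omega^\omega\,\exists n\in\omega\,\theta(f,n)$. Argue in $\izfr$, and fix $f$. By the soundness part, the node $\omega\in P$ forces $\exists n\in\omega\,\theta(\check{f},n)$.

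Every proposition is $\omega$-stable. So, by Lemma \ref{lstable}(b), $\omega\in jU$ implies $\omega\in U$ for every upset $U$. Hence the node $\omega$ does not force $\bot$, and it forces $\theta(\check{f},\check{n})$ for some $n$. If $\theta(f,n)$ were false, its negation would be forced, a contradiction. Since $\theta$ is decidable, $\theta(f,n)$ holds.

Taking $\theta$ identically false gives equiconsistency. Letting $\theta$ depend on $f$ only through $f(0)$ gives conservativity for $\Pi^0_2$ sentences, and so the statement about provably recursive functions.

\subsection{Provable well-foundedness}

To prove a relation well-founded in $\izfr$, it is enough to refute the existence of a descending sequence, and Markov's principle may be used in doing so. Rules of this kind are usually obtained from sheaf models over formal Baire space in the presence of Collection; see \cite{BM}.

\begin{theorem}\label{tbar}
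Let $\prec$ be a primitive recursive relation on $\omega$. If $\izfr+\MP$ proves that there is no infinite $\prec$-descending sequence, then $\izfr$ proves that $\prec$ is well-founded.
\end{theorem}

\begin{proof}
By $\MP$, the theory $\izfr+\MP$ proves $\forall f\in\omega^\omega\,\exists n\in\omega\,\neg\bigl(f(n+1)\prec f(n)\bigr)$. By Theorem \ref{tmp}, so does $\izfr$.

Argue in $\izfr$. Let $P$ consist of the nonempty finite descending sequences $s=\langle s_0,\ldots,s_{|s|-1}\rangle$, ordered by extension, and let $D_k=\{s:|s|>k\}$. Consider the name
\[g=\{(s,\check{c}):s\in P,\ c=(i,s_i)\mbox{ for some }i<|s|\}.\]
It is forced to be a partial function from $\omega$ to $\omega$, since distinct numbers are forced to be distinct. For each $i$, every element of $D_{i+1}$ forces that $g$ is defined at $i$ and $i+1$, with $g(i+1)\prec g(i)$. By (\ref{closed}), this is forced everywhere. So $g$ is forced to be an infinite descending sequence. By Theorem \ref{tmain}, $\bot$ is forced, that is, $j\emptyset=P$.

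Let $U$ be the set of those $s\in P$ whose last term is accessible for $\prec$. It is an upset, and it is closed by Lemma \ref{lchain}. Hence $U=P$. Applying this to sequences of length one, we see that every number is accessible.
\end{proof}

\section{The distance from $\izfr$ to $\zf$}\label{szf}

Call a truth value $Q$ {\bf dense} iff $\neg\neg Q$. Let $\CB$ (``countable base'') be the following sentence:
\begin{quote}
There is a sequence $d_0,d_1,\ldots$ of dense truth values such that, for every dense $Q$, there is a $k$ with $d_k\rightarrow Q$.
\end{quote}
Excluded middle implies $\CB$. The converse fails: $\CB$ holds in the full Kripke model over the chain $\omega$, with $d_k$ true from the $k$th node on, and that model satisfies $\neg\forall Q\,(Q\vee\neg Q)$. Unlike Collection, and unlike the double complement axiom under which Powell \cite{Pow} interpreted $\zf$, the sentence $\CB$ speaks only about truth values and sequences of them.

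\begin{theorem}\label{tzf}
$\izfr+\CB$ interprets $\zf$. Hence the two theories are equiconsistent.
\end{theorem}

\begin{proof}
Argue in $\izfr+\CB$. Finite conjunctions of dense truth values are dense, so we may assume $d_{k+1}\rightarrow d_k$. Let $P=\{0\}$ and $D_k=\{0:d_k\}$. Upsets are now truth values, and $Q$ is closed iff $(d_k\rightarrow Q)\rightarrow Q$ for all $k$.

If $Q$ is closed and $\neg\neg Q$, then some $d_k$ implies $Q$, so $Q$ holds. Conversely, $d_k\rightarrow Q$ implies $\neg\neg Q$, since $d_k$ is dense. Thus $Q$ is closed iff $\neg\neg Q\rightarrow Q$. So $j$ is double negation, whichever sequence was chosen, and excluded middle is forced. By Theorem \ref{tmain}, all axioms of $\zf$ are forced.

Finally, $\izfr+\CB$ is a subtheory of $\zf$, so equiconsistency follows.
\end{proof}

We have not been able to remove $\CB$ from this theorem. Lemma \ref{lclosed} depends on every sufficiently long history passing any given test, and a history can run through only countably many tests. Double negation, in general, requires one test for each dense truth value. The equiconsistency of $\izfr$ itself with $\zf$ is therefore left open.

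\end{document}
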